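\documentclass[10pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sq}{\mathrm{Sq}}

\begin{document}
\title[A sublinear exponent in Nishida's theorem]{A sublinear exponent in Nishida's nilpotence theorem for classes of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for almost all $n$, every class $x$ of order two in the $n$-th stable stem satisfies $x^N=0$ with $N$ of size about $n^{2/3}$. The same holds for every class in almost every odd stem. Nishida's bound for these classes is linear in $n$. The proof uses $C_2$-equivariant lifts of the powers of $x$, and a form of James periodicity modulo $4$ whose period is quadratic in the dimension.
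\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Nishida \cite{Nis}, every class $x$ in a positive stable stem $\pi_n$ is nilpotent. It is an open problem to determine how the least $N$ with $x^N=0$ grows with $n$. In this paper, we prove a bound that is sublinear in $n$. It applies in almost all stems to the classes of order two, and in almost all odd stems to every class.

Nishida gave two arguments, both of which are presented in \cite[Chapter II]{BMMS}. The first applies to classes of prime order. It compares the extended powers of a Moore spectrum with an Eilenberg--MacLane spectrum, and it gives an exponent that is linear in $n$. The second applies to all classes. It combines extended powers with the Kahn--Priddy theorem \cite{KP} and James periodicity, and it gives an exponent that is exponential in $n$.

The later nilpotence theorem of Devinatz, Hopkins and Smith \cite{DHS} ties the problem to the vanishing curve of the Adams--Novikov $E_\infty$-page. Hopkins and Smith conjectured that this curve has height $n^{1/2+o(1)}$ in stem $n$. Burklund \cite[Section 2]{Bur} notes that the conjecture would give the exponent $n^{1+o(1)}$ in Nishida's theorem. If the prime is allowed to vary, nothing better than a linear bound is possible: the class $\beta_1$ lies in stem $2p^2-2p-2$, and Lee and Ravenel \cite{LR} showed that $\beta_1^{p^2-p-1}\neq 0$ for $p\geq 7$.

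We show that the typical exponent for classes of order two is smaller by a power of $n$. Let $e(n)$ be the least $N\geq 1$ such that
$$x^N\cdot \pi_d=0\qquad\text{for all $x\in\pi_n$ with $2x=0$ and all $0<d\leq n$.}$$
In particular, $x^{e(n)+1}=0$ for each such $x$. Our main result (Theorem \ref{thm:main}) says that, for all positive integers $K$ and $T$, the inequality
$$e(n)<102\,K\,n^{2/3}$$
holds for all but $O(T/K^2)$ of the integers $n\leq T$. It follows that the average of $e(n)$ over $n\leq T$ is $O(T^{2/3})$ (Corollary \ref{cor:average}). The square of a class in an odd stem is killed by $2$, so the same estimates hold for arbitrary classes in odd stems (Corollary \ref{cor:odd}). There is also an explicit bound in each stem. For example, $e(n)=O(\sqrt n)$ when $n$ is a power of $2$ (Corollary \ref{cor:divisible}).

This is a partial answer to the problem. We do not treat odd primes, or classes of order at least $4$ in even stems, and we do not know whether $2/3$ is the correct power. In some stems, such as $n=2^v+1$, our method only recovers a linear bound (Remark \ref{rmk:bad}).

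The proof takes place in the $C_2$-equivariant stable homotopy category. As in Nishida's second argument, the Kahn--Priddy theorem supplies the last step: a class that lifts to weight $-1$ over a large enough antipodal sphere annihilates $\pi_d$. If $2x=0$, the norm provides lifts of $x^2$ and $x^3$ to the weights $n$ and $n-1$. Products of at most $b$ of these lifts reach about $b^2/2$ different weights when $b<n$. Thus, if weights only matter modulo $Q$, we can expect to reach $-1$ with about $\sqrt Q$ factors.

Classical James periodicity makes $Q$ exponential in $n$, which is far too large. We prove that with coefficients in the mod $4$ Moore spectrum the period is only quadratic (Proposition \ref{prop:mod4}). We then lower it to about $n^{4/3}$ at the cost of about $n^{2/3}$ further factors of $x$ (Proposition \ref{prop:powers}). Both steps remove an obstruction by passing to a power, a device that is familiar from the work of Hopkins and Smith on self-maps \cite{HS}.

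\subsection{Organization}
Section \ref{sec:lifts} defines the lifts, constructs the two that come from the norm, and restates the Kahn--Priddy theorem in terms of them. Section \ref{sec:period} proves the two periodicity statements. Section \ref{sec:exponent} reduces the bound on $e(n)$ to a congruence and solves the congruence for almost all $n$.

\subsection{Notation and conventions}
\begin{itemize}
\item $S$ is the sphere spectrum and $\pi_n=\pi_n(S)$.
\item $\sigma$ is the sign representation of $C_2$, and $S^{s,w}=S^{(s-w)+w\sigma}$. We call $s$ the stem and $w$ the weight.
\item $\pi_{s,w}(E)=[S^{s,w},E]^{C_2}$ for a $C_2$-spectrum $E$. An ordinary spectrum is regarded as a $C_2$-spectrum by inflation. In this way a class in $\pi_n$ gives a class in $\pi_{n,0}(S)$.
\item $E^X=F(X_+,E)$ for a $C_2$-space $X$.
\item $S(D\sigma)$ is the sphere $S^{D-1}$ with the antipodal action.
\item $P_a^b$ is the stunted real projective spectrum with one cell in each dimension from $a$ to $b$.
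\item $M$ is the mod $4$ Moore spectrum, with bottom cell $\iota\colon S\to M$ and pinch map $\delta\colon M\to S^1$.
\end{itemize}

\section{Equivariant lifts}\label{sec:lifts}

\subsection{Weight and depth}
Let $E$ be an ordinary spectrum and let $D\geq 2$. Forgetting the action and restricting to a point of the connected space $S(D\sigma)$ gives a homomorphism
$$U\colon \pi_{s,w}(E^{S(D\sigma)})\to\pi_s(E).$$
We also write $U$ for the forgetful map $\pi_{s,w}(S)\to \pi_s$.

\begin{defn}
A class $y\in\pi_s(E)$ \emph{lifts to weight $w$ and depth $D$} if it lies in the image of $U\colon \pi_{s,w}(E^{S(D\sigma)})\to\pi_s(E)$.
\end{defn}

A pairing $\mu\colon E\wedge E\to E$ induces a cup product on $\pi_{*,*}(E^X)$, and $U$ preserves products up to sign. Suppose that $y$ and $y'$ lift to weights $w$ and $w'$ at the same depth. Then $yy'$ lifts to weight $w+w'$ at that depth.

\begin{rmk}\label{rmk:commute}
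Let $s$ and $w$ be even. Then $S^{s,w}$ is the sphere of a virtual complex representation, so the symmetry of $S^{s,w}\wedge S^{s,w}$ is equivariantly homotopic to the identity. Let $\chi$ be the symmetry of $E\wedge E$, and let $u,v\in\pi_{s,w}(E^X)$. It follows that $vu$ is the cup product of $u$ and $v$ formed with the pairing $\mu\chi$. For $E=S$ this says that $uv=vu$.
\end{rmk}

\subsection{Lifts that come from the norm}
We use the norm $N\colon\pi_n\to\pi_{2n,n}(S)$, which sends $x$ to $x\wedge x$ with the swap action; see \cite{BG} and \cite{HHR}. It is multiplicative, and it satisfies $N(0)=0$ and $U(N(x))=\pm x^2$. In the Burnside ring $\pi_{0,0}(S)$, the class $N(2)$ is represented by the $C_2$-set of maps from $C_2$ to a set with two elements. Therefore $N(2)=2+[C_2]$.

\begin{prop}\label{prop:norm}
Let $x\in\pi_n$ satisfy $2x=0$, and let $0\leq c\leq b$. Then $x^{2b+c}$ lifts to weight $bn-c$ at every depth.
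\end{prop}

\begin{proof}
A class in $\pi_{s,w}(S)$ can be pulled back to any $S(D\sigma)$. The class $N(x)$ shows that $x^2$ lifts to weight $n$. We have $x^{2b+c}=(x^2)^{b-c}(x^3)^c$, so it remains to lift $x^3$ to weight $n-1$.

The cofiber sequence $S^{\sigma-1}\to C_{2+}\to S^0$ induces an exact sequence
$$\pi_{3n,n-1}(S)\xrightarrow{\pm U}\pi_{3n}\xrightarrow{\ \tr\ }\pi_{3n,n}(S).$$
The composite $\tr\circ U$ on $\pi_{3n,n}(S)$ is multiplication by $[C_2]$. Hence
$$\pm\tr(x^3)=[C_2]\,x\,N(x)=x\,N(2x)-2x\,N(x)=0.$$
By exactness, $x^3$ comes from $\pi_{3n,n-1}(S)$.
\end{proof}

\subsection{Lifts of weight $-1$}
The Kahn--Priddy theorem \cite{KP} says that, for every $d>0$, the image of the transfer $\pi_d(\Sigma^\infty\mathbb{RP}^\infty_+)\to \pi_d$ contains the $2$-primary part of $\pi_d$. We use it in the following form.

\begin{prop}\label{prop:KP}
Suppose that $y\in\pi_s$ lifts to weight $-1$ and depth $D$. Let $0<d\leq D-2$. Then $y\theta=0$ for every $2$-primary class $\theta\in\pi_d$.
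\end{prop}

\begin{proof}
A lift is an equivariant map $S^{s+1-\sigma}\wedge S(D\sigma)_+\to S$. Its source is free and the action on its target is trivial. It therefore corresponds to a map of ordinary spectra
$$f\colon\Sigma^{s+1}P_{-1}^{D-2}\to S,$$
which restricts to $\pm y$ on the bottom cell.

Take homotopy orbits in the cofiber sequence $S^{-\sigma}\to S^0\to C_{2+}$. We get a cofiber sequence
$$S^{-1}\to P_{-1}^\infty\to\Sigma^\infty\mathbb{RP}^\infty_+\to S^0,$$
whose last map is the transfer. By the Kahn--Priddy theorem, the class $\theta\in\pi_{d-1}(S^{-1})$ maps to zero in $\pi_{d-1}(P_{-1}^\infty)$. This group equals $\pi_{d-1}(P_{-1}^{D-2})$ because $D-2\geq d$. Composing with $f$ gives $y\theta=0$.
\end{proof}

\section{Periodicity}\label{sec:period}

\subsection{Doubling the depth}
Let $Z=S(D\sigma)\times S(D\sigma)$ with the diagonal action, and let $p_1,p_2$ be its two projections. For $u\in\pi_{s,w}(E^{S(D\sigma)})$, we put
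$$\partial u=p_2^*u-p_1^*u\in\pi_{s,w}(E^Z).$$

\begin{lemma}\label{lem:glue}
Let $D\geq 2$ be even, and let $u\in\pi_{s,w}(E^{S(D\sigma)})$.
\begin{enumerate}
\item If $\partial u=0$, then $U(u)$ lifts to weight $w$ and depth $2D$.
\item For any pairing $E\wedge E\to E$, we have
$$\partial(u\cdot u)=p_1^*u\cdot\partial u+\partial u\cdot p_1^*u.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The sphere $S(2D\sigma)$ is the join of two copies of $S(D\sigma)$, that is, the homotopy pushout of $p_1$ and $p_2$. If $\partial u=0$, the Mayer--Vietoris sequence shows that $u$ extends to $S(2D\sigma)$. This proves (1).

For (2), expand the square of $p_2^*u=p_1^*u+\partial u$. We have to show that $\partial u\cdot\partial u=0$. Cover $Z$ by the invariant open sets
$$Z_+=\{(v,v'):v\neq -v'\},\qquad Z_-=\{(v,v'):v\neq v'\}.$$
On $Z_+$, shortest geodesics give an equivariant homotopy from $p_1$ to $p_2$. On $Z_-$, they give one from $p_1$ to $-p_2$. Since $D$ is even, $D\sigma$ is a complex representation, and multiplication by unit complex numbers gives an equivariant homotopy from $-p_2$ to $p_2$.

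Thus $\partial u$ restricts to zero on both $Z_+$ and $Z_-$. It comes from a class relative to $Z_+$, and also from a class relative to $Z_-$. Its square comes from a class relative to $Z_+\cup Z_-=Z$, and so it vanishes.
\end{proof}

\subsection{The mod $4$ Moore spectrum}
The identity of $M$ has order $4$, and there is a pairing $\mu\colon M\wedge M\to M$ for which $\iota$ is a two-sided unit \cite{AT,Oka}. We fix such a pairing. Associativity is not needed. The failure of commutativity is analyzed in the same references, and we include a proof of the part that we use.

\begin{lemma}\label{lem:commutator}
There is a class $\gamma\in\pi_2\cong\mathbb Z/2$ such that
$$\mu-\mu\chi=\iota\circ\gamma\circ(\delta\wedge\delta).$$
\end{lemma}

\begin{proof}
The $1$-skeleton of $M\wedge M$ is $M\cup_SM\simeq M\vee S^1$, where $S^1$ is formed by the two $1$-cells. The map $\mu-\mu\chi$ vanishes on $M$ by unitality. The symmetry has degree $-1$ on $S^1$, so the restriction of $\mu-\mu\chi$ to $S^1$ is twice a class in $\pi_1(M)\cong\mathbb Z/2$. Hence it also vanishes. It follows that $\mu-\mu\chi=\gamma'\circ(\delta\wedge\delta)$ for some $\gamma'\in\pi_2(M)$. We must show that $\delta\gamma'=0$.

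Suppose instead that $\delta\gamma'=\eta$. Let $C$ be the cofiber of the self-map $1-\chi$ of $M\wedge M$. The identity $\delta\mu\circ(1-\chi)=\eta\circ(\delta\wedge\delta)$ gives a map from $C$ to the cofiber of $\eta\colon S^2\to S^1$.

Let $e_0,e_1$ generate the mod $2$ cohomology of $M$, and note that $\Sq^1e_0=0$. The bottom class of the cofiber of $\eta$ pulls back to a class $z\in H^1(C)$ which extends $e_0\otimes e_1+e_1\otimes e_0$. Moreover, $\Sq^2z$ is the coboundary of $e_1\otimes e_1$. This coboundary is nonzero, because $1-\chi$ induces zero on $H^2(M\wedge M)$.

Any two extensions of $e_0\otimes e_1+e_1\otimes e_0$ differ by a multiple of the coboundary of $e_0\otimes e_0$. Since $\Sq^2(e_0\otimes e_0)=0$, the operation $\Sq^2$ is nonzero on every extension. However, $C$ is the mapping torus $S(2\sigma)_+\wedge_{C_2}(M\wedge M)$. The transfer of $1\otimes e_0\otimes e_1$ from the double cover $S(2\sigma)_+\wedge M\wedge M$ is an extension, and $\Sq^2$ vanishes on it. This is a contradiction.
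\end{proof}

\begin{prop}\label{prop:mod4}
Let $j\geq1$, and let $w$ be any integer divisible by $2^{2j-1}$. Then $\iota\in\pi_0(M)$ lifts to weight $w$ and depth $2^j$.
\end{prop}

\begin{proof}
We use induction on $j$. Identify $2\sigma$ with $\mathbb C$. The formula $(z,v)\mapsto(z\bar v,v)$ gives an equivariant homeomorphism
$$S^{2\sigma}\wedge S(2\sigma)_+\cong S^2\wedge S(2\sigma)_+.$$
It determines a unit of $\pi_{*,*}(S^{S(2\sigma)})$ in degree $(0,2)$. The integer powers of this unit settle the case $j=1$.

For the inductive step, let $w$ and $D$ be even, and let $u\in\pi_{0,w}(M^{S(D\sigma)})$ lift $\iota$. Put $v=u\cdot u$. We show that $\partial(v\cdot v)=0$. By Lemma \ref{lem:glue}(1), it then follows that $\iota$ lifts to weight $4w$ and depth $2D$.

Combining Lemma \ref{lem:glue}(2), Remark \ref{rmk:commute} and Lemma \ref{lem:commutator}, we obtain
$$\partial v=2\,(p_1^*u\cdot\partial u)+\iota\big(\gamma\cdot\delta(p_1^*u)\cdot\delta(\partial u)\big).$$
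The sign of the last term is irrelevant because $2\gamma=0$. The group $\pi_{*,*}(M^Z)$ is killed by $4$, so $2\,\partial v=0$. Since $\delta\iota=0$, we also see that $\delta(\partial v)$ is divisible by $2$. The same formula, applied to $v$, reads
$$\partial(v\cdot v)=2\,(p_1^*v\cdot\partial v)+\iota\big(\gamma\cdot\delta(p_1^*v)\cdot\delta(\partial v)\big).$$
Both terms on the right are zero.
\end{proof}

\subsection{Periodicity for the powers of a class of order two}
In Proposition \ref{prop:mod4}, each doubling of the depth multiplies the period by $4$. In the sphere we can double the depth while only doubling the period, provided that we also double the power of $x$.

\begin{prop}\label{prop:powers}
Let $x\in\pi_n$ satisfy $2x=0$. Let $i\geq0$ and $j\geq 1$, and let $w$ be any integer divisible by $2^{i+2j-1}$. Then $x^{2^{i+2}-2}$ lifts to weight $w$ and depth $2^{i+j}$.
\end{prop}

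\begin{proof}
We use induction on $i$. The class $x^2$ extends to a map $\Sigma^{2n}M\to S$. Applying this map to the lifts of Proposition \ref{prop:mod4} gives the case $i=0$.

Now let $u$ be a lift of $x^{2^{i+2}-2}$ to weight $w$ and depth $2^{i+j}$, where $2^{i+2j-1}$ divides $w$. The stem and the weight of $u$ are even. By Lemma \ref{lem:glue}(2) and Remark \ref{rmk:commute},
$$\partial(x^2u^2)=2x^2\cdot p_1^*u\cdot\partial u=0.$$
The underlying class of $x^2u^2$ is $x^{2^{i+3}-2}$. By Lemma \ref{lem:glue}(1), this class lifts to weight $2w$ and depth $2^{i+j+1}$.
\end{proof}

\section{The exponent of nilpotence}\label{sec:exponent}

\subsection{A criterion}
Throughout this section, $n\geq 1$ and $\ell$ is the least integer with $2^\ell\geq n+2$. We have $\ell\geq 2$ and
\begin{equation}\label{eq:range}
2^{\ell-2}\leq 2^{\ell-1}-1\leq n<2^\ell.
\end{equation}

\begin{thm}\label{thm:criterion}
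Let $1\leq j\leq \ell$. Suppose that $0\leq c\leq b$ and
\begin{equation}\label{eq:congruence}
bn-c\equiv-1\pmod{2^{\ell+j-1}}.
\end{equation}
Then $e(n)\leq 2^{\ell-j+2}-2+2b+c$.
\end{thm}

\begin{proof}
Let $x\in\pi_n$ satisfy $2x=0$, and put $i=\ell-j$. We work at depth $2^\ell$. By Proposition \ref{prop:norm}, the class $x^{2b+c}$ lifts to weight $bn-c$. By Proposition \ref{prop:powers} and (\ref{eq:congruence}), the class $x^{2^{i+2}-2}$ lifts to weight $-1-(bn-c)$. Their product $y$ lifts to weight $-1$.

Proposition \ref{prop:KP} shows that $y$ annihilates the $2$-primary part of $\pi_d$ for $0<d\leq n$. It annihilates the odd torsion because $2y=0$.
\end{proof}

\begin{cor}\label{cor:divisible}
If $2^v$ divides $n$, then $e(n)<8(n+1)/2^{\lfloor v/2\rfloor}$.
\end{cor}

\begin{proof}
We have $v\leq\ell-1$. Apply Theorem \ref{thm:criterion} with $j=\lfloor v/2\rfloor+1$, $b=2^{\ell-\lceil v/2\rceil}$ and $c=1$. This gives $e(n)<2^{\ell+2-\lfloor v/2\rfloor}$. Finally, $2^\ell\leq 2(n+1)$ by (\ref{eq:range}).
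\end{proof}

\begin{rmk}\label{rmk:bad}
The case $v=0$ of Corollary \ref{cor:divisible} is Nishida's linear bound, up to the constant. For $n=2^v+1$, the congruence (\ref{eq:congruence}) forces $b-c\equiv-1\pmod{2^v}$, and so $b\geq n-2$. Theorem \ref{thm:criterion} therefore gives no sublinear bound in these stems.
\end{rmk}

\subsection{Solving the congruence}
Fix $\ell\geq2$ and an integer $K\geq1$. In this subsection we set
$$j=\lceil\ell/3\rceil,\qquad X=2^\ell,\qquad Y=2^j,\qquad Q=XY/2,\qquad R=KY.$$
Thus $Q$ is the modulus in (\ref{eq:congruence}), and $X\leq Y^3\leq4X$. By (\ref{eq:range}), the stems that belong to this value of $\ell$ satisfy $X/4\leq n\leq X$.

The congruence turns out to have a small solution unless $Q/n$ is very close to a fraction with small denominator.

\begin{defn}
An integer $n$ with $X/4\leq n\leq X$ is \emph{exceptional} if there are integers $a$ and $q$ such that
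$$1\leq q\leq 6Y/K\qquad\text{and}\qquad|qQ/n-a|\leq1/R.$$
\end{defn}

\begin{lemma}\label{lem:solve}
If $X/4\leq n\leq X$ and $n$ is not exceptional, then (\ref{eq:congruence}) has a solution with $0\leq c\leq b\leq4KY^2$.
\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem, there are coprime integers $a$ and $q$ with $1\leq q\leq R$ and $|qQ/n-a|\leq1/R$. Since $n$ is not exceptional, $q>6Y/K$.

Let $m=R+t$ with $0\leq t<q$. The number $(1-mQ)/n$ is within $1/R\leq1/q$ of
$$(1-RQ)/n-ta/q.$$
As $t$ varies, the displayed numbers give $q$ equally spaced points of $\mathbb R/\mathbb Z$. Choose $t$ so that this point is represented in $[1/q,2/q]$. Then $(1-mQ)/n$ is represented in $[0,3/q]$.

Let $c$ be the least nonnegative residue of $1-mQ$ modulo $n$. We have
$$c\leq\frac{3n}{q}<\frac{KX}{2Y}\leq\frac{KY^2}{2}.$$
Define the integer $b$ by $bn-c=mQ-1$, so that (\ref{eq:congruence}) holds. Then
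$$bX\geq bn\geq RQ-1=X\cdot KY^2/2-1.$$
Since $KY^2/2$ is an integer and $X>1$, this gives $b\geq KY^2/2\geq c$.

For the upper bound, note that $m\leq2R-1$ and $c<n\leq Q$. Hence $bn\leq2RQ$, and $b\leq8RQ/X=4KY^2$.
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $336X/K^2$ exceptional integers.
\end{lemma}

\begin{proof}
Fix $q$. The number $qQ/n$ lies between the integers $qY/2$ and $2qY$, and $1/R<1$. Therefore $qY/2\leq a\leq2qY$, and there are at most $2qY$ possible values of $a$.

For a given $a$, we have
$$\Big|n-\frac{qQ}{a}\Big|\leq\frac{n}{Ra}\leq\frac{2X}{RqY}.$$
This leaves at most $4X/(RqY)+1$ values of $n$. Thus each $q$ accounts for at most $8X/R+2qY$ exceptional integers. The sum over $q\leq6Y/K$ is at most
$$\frac{48X}{K^2}+\frac{72Y^3}{K^2}\leq\frac{336X}{K^2}.\qedhere$$
\end{proof}

\subsection{Almost all stems}

\begin{thm}\label{thm:main}
Let $K$ and $T$ be positive integers. Then
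$$e(n)<102\,K\,n^{2/3}$$
for all but at most $2688\,T/K^2$ of the positive integers $n\leq T$.
\end{thm}

\begin{proof}
Suppose that $n$ is not exceptional for its value of $\ell$. By Theorem \ref{thm:criterion} and Lemma \ref{lem:solve},
$$e(n)<4X/Y+12KY^2\leq16KY^2.$$
Since $Y^3\leq4X\leq16n$, the right side is at most $16^{5/3}Kn^{2/3}<102Kn^{2/3}$.

The values of $X$ that occur for $n\leq T$ are powers of $2$ not exceeding $4T$, so their sum is at most $8T$. Lemma \ref{lem:count} now bounds the number of remaining $n$ by $336\cdot8T/K^2$.
\end{proof}

\begin{cor}\label{cor:average}\mbox{}
\begin{enumerate}
\item Let $\omega(n)$ be any function that tends to infinity. Then $e(n)\leq\omega(n)\,n^{2/3}$ for all $n$ outside a set of density zero.
\item We have $\frac1T\sum_{n\leq T}e(n)=O(T^{2/3})$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, the set on which (1) fails has upper density at most $2688/K^2$ for every $K$. This proves (1).

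For (2), put $r(n)=e(n)/(102\,n^{2/3})$. Then
$$\sum_{n\leq T}r(n)\leq T+\sum_{K\geq1}\#\{n\leq T:r(n)\geq K\}\leq T+\sum_{K\geq1}\frac{2688\,T}{K^2}=O(T).\qedhere$$
\end{proof}

\begin{cor}\label{cor:odd}
For odd $n$, let $e'(n)$ be the least $N$ such that $x^N=0$ for every $x\in\pi_n$. Then both parts of Corollary \ref{cor:average} hold for $e'(n)$, with $n$ ranging over the odd integers.
\end{cor}

\begin{proof}
Graded commutativity gives $2x^2=0$. Therefore $e'(n)\leq2e(2n)+2$, and Corollary \ref{cor:average} applies.
\end{proof}

\end{document}
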